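\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage{slashed}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newcommand{\MM}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Ds}{\slashed{D}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\hL}{\hat L}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
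\title{The Complete Chiral and Parity Anomalies\\ for Chiral Bag Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirac operator with an electromagnetic and an axial vector field on a compact four-manifold. The boundary conditions are of chiral bag type, with a chiral phase $\theta$ that varies along the boundary. We compute all local terms of the chiral and parity anomalies, with no restriction on the metric, the extrinsic curvature or the fields. Both anomalies come from one boundary density whose coefficients are Laurent polynomials in $\tanh\theta$. If the sign in the boundary condition is the same on all components of the boundary, we obtain the exact value of the $\eta$ invariant. In particular, the partial stability theorem of Ivanov, Kurkov and Vassilevich holds for every geometry.
\end{abstract}

\section{Introduction and the statement of results}\label{sec:int}
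The low energy excitations of a Weyl semimetal obey a massless Dirac equation with an axial vector field $b$, which measures the separation of the Weyl nodes \cite{AMV}. A chiral transformation shifts $b$ by a gradient. In a finite sample it also changes the boundary condition, and so produces chiral bag conditions with a position dependent phase $\theta$. The response of the effective action to such a transformation is the chiral anomaly. The phase of the fermion determinant is the parity anomaly.

Let $\MM$ be a compact connected Riemannian spin four-manifold with smooth boundary $\Sigma\neq\emptyset$ and inward unit normal $\nn$. We keep the conventions of \cite{IKV}:
\begin{equation}
\Ds=\ii\gamma^\mu(D_\mu+\gamma_5b_\mu),\qquad
\bigl(1-\ii\varepsilon_\alpha\gamma_5e^{\gamma_5\theta}\gamma^\nn\bigr)\psi|_{\Sigma_\alpha}=0. \label{Dir}
\end{equation}
Here $D_\mu$ contains the spin connection and $\ii A_\mu$, the fields $A$, $b$, $\theta$ are real and smooth, and $\varepsilon_\alpha=\pm1$ on each component $\Sigma_\alpha$ of $\Sigma$. In an oriented frame $\gamma_5=\gamma^\nn\gamma^1\gamma^2\gamma^3$ and $\epsilon^{abc}=\epsilon^{\nn abc}$. Chiral transformations act by $\delta_\phi b=\dd\phi$, $\delta_\phi\theta=-2\phi$. Let $a_4(Q,\Ds^2)$ be the constant term in the small $t$ expansion of $\Tr(Qe^{-t\Ds^2})$. The two anomalies are
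\begin{equation}
\mathcal A=-2a_4(\gamma_5\phi,\Ds^2),\qquad W_{\rm odd}=\tfrac{\ii\pi}2\,\eta(0,\Ds).
\end{equation}
In the absence of zero modes, $\mathcal A=\frac12\delta_\phi\zeta'(0,\Ds^2)$, see \cite[Theorem 1.1]{IKV}.

Ivanov, Kurkov and Vassilevich \cite{IKV} showed that the terms of both anomalies which contain $A$ do not depend on $\theta$, provided that the metric is flat and $\Sigma$ is totally geodesic. Of the remaining terms they computed one in each anomaly. The other results known to us concern special cases. The chiral anomaly is known for $\theta=0$ and a totally geodesic boundary \cite{MV,EMMV}. The parity anomaly is known for $\theta=0$, $b=0$ \cite{KV1,KV2,IV}, and for the ball with constant $\theta$ and no fields \cite{KKSW}. General spectral properties for constant $\theta$ were studied in \cite{WD,BGKS,GK}. Here we remove all these restrictions and compute every term.

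We need some notation. Let $r$ be the distance to $\Sigma$. Tensors are written in an orthonormal frame which is parallel along the normal geodesics, and a dot means $\partial_r$. A colon or $\nabla$ denotes the intrinsic covariant derivative on a level set of $r$. The extrinsic curvature of the level sets is $L=\ell+\hL$ with $\tr\hL=0$, and $\ell=1$ on the boundary of the unit ball. The intrinsic Ricci and scalar curvatures of $\Sigma$ are $\RR_{ab}$ and $\RR$. We put
\begin{gather*}
\beta=b_\nn,\quad \bb=(b_a),\quad \bt=\nabla\theta,\quad \tau=\tanh\theta,\quad l_k=\tr\hL^k,\\
\mathcal X=\epsilon^{abc}L_{ad}L_{cd:b},\qquad \mathcal Y=\bb\cdot\curl\bb,\qquad \mathcal Z=\mathcal X+4\mathcal Y+4L_{ab}b_{a:b}.
\end{gather*}
Riemannian measures are omitted from integrals. The central object is the density $\nu=\nu_0+\nu_1+\nu_2+\nu_\RR+\nu_\theta$, where
\begin{align}
\nu_0={}&-\tfrac14\tau^2\ddot\beta-\tfrac18\tau^3\ddot\ell+\tau\beta\dot\beta+(\tfrac34\tau^2+\tfrac12\tau^4)\ell\dot\beta+\tfrac34\tau^2\beta\dot\ell+(\tfrac18\tau^3+\tfrac58\tau^5)\ell\dot\ell\nonumber\\
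&-\tfrac13\beta^3-\tfrac32\tau\beta^2\ell-(\tfrac34\tau^2+\tau^4)\beta\ell^2-(\tfrac1{24}\tau^3-\tfrac18\tau^5+\tfrac58\tau^7)\ell^3-\tfrac1{24}(\tau^3-\tau^5)\dot l_2\nonumber\\
&+(\tfrac18\tau^2-\tfrac1{12}\tau^4)\beta l_2+(\tfrac1{48}\tau^3+\tfrac14\tau^5-\tfrac14\tau^7)\ell l_2-(\tfrac1{72}\tau^3-\tfrac1{15}\tau^5+\tfrac1{21}\tau^7)l_3\nonumber\\
&+\tfrac23\tau^3\bb\cdot\dot\bb-(\tau^2-\tfrac23\tau^4)\beta\bb^2-(\tfrac16\tau^3+\tfrac23\tau^5)\ell\bb^2-(\tfrac16\tau^3-\tfrac2{15}\tau^5)\bb\hL\bb,\label{nu0}\\
\nu_1={}&-(\tfrac1{16}\tau^2-\tfrac1{24}\tau^4)\mathcal Z-\tfrac16\tau^3\bt\cdot\dot\bb-(\tfrac12\tau-\tfrac23\tau^3)\ell\,\bt\cdot\bb+(\tfrac14\tau-\tfrac1{12}\tau^3-\tfrac15\tau^5)\bt\hL\bb,\label{nu1}\\
\nu_2={}&\tfrac16\tau^{-1}\bt\cdot\nabla\beta-(\tfrac1{12}\tau+\tfrac5{72}\tau^3-\tfrac1{24}\tau^5)\ell_{:aa}+(\tfrac1{24}\tau-\tfrac1{36}\tau^3+\tfrac1{60}\tau^5)\hL_{ab:ab},\label{nu2}\\
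\nu_\RR={}&\tfrac1{24}\beta\RR+\tfrac1{48}\tau(\ell\RR-2\hL_{ab}\RR_{ab}),\label{nuR}\\
\nu_\theta={}&-\tfrac1{12}(\tau^{-2}-3\tau^2+2\tau^4)\beta\bt^2+(\tfrac1{24}\tau^{-1}-\tfrac1{12}\tau-\tfrac{17}{24}\tau^3+\tfrac{19}{12}\tau^5-\tfrac56\tau^7)\ell\bt^2\nonumber\\
&-(\tfrac1{12}\tau^{-1}-\tfrac5{12}\tau+\tfrac{13}{12}\tau^3-\tfrac{31}{30}\tau^5+\tfrac13\tau^7)\bt\hL\bt.\label{nut}
\end{align}
Write $\partial=\dd/\dd\theta$. The functions $1$, $\partial^j\tau$, $\partial^j\tau^{-1}$ with $j\ge0$ form a basis of the Laurent polynomials in $\tau$. One passes to this basis by the identity $\tau^{k+1}=\tau^{k-1}-\frac1k\partial\tau^k$. Define linear maps $\mathsf E$ and $\mathsf W$ by
\begin{equation}
\begin{aligned}
\mathsf E1&=1,&\quad \mathsf E\,\partial^j\tau&=\partial^j\tanh\tfrac\theta2,&\quad \mathsf E\,\partial^j\tau^{-1}&=\partial^j\tanh\theta,\\
\mathsf W1&=\theta,& \mathsf W\partial^j\tau&=\partial^j(\theta\coth\theta),& \mathsf W\partial^j\tau^{-1}&=\partial^j(\theta\tanh\theta).
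\end{aligned}\label{EW}
\end{equation}
Their values are smooth functions of $\theta$. Such maps are applied to $\nu$ coefficient by coefficient, and they do not act on $\bt$.

Finally, let $G_{\mu\nu}$ be the Einstein tensor of $\MM$, $b_{\mu\nu}=\partial_\mu b_\nu-\partial_\nu b_\mu$, $w=b^\mu{}_{;\mu}$, $b^2=b_\mu b^\mu$, and
\begin{align*}
\mathcal P&=\epsilon^{\mu\nu\rho\sigma}\Bigl(-\frac1{32\pi^2}F_{\mu\nu}F_{\rho\sigma}+\frac1{768\pi^2}R^{\alpha\beta}{}_{\mu\nu}R_{\alpha\beta\rho\sigma}\Bigr),\qquad
\mathcal P_b=\frac1{96\pi^2}\epsilon^{\mu\nu\rho\sigma}b_{\mu\nu}b_{\rho\sigma},\\
W_\MM&=\frac1{24\pi^2}\int_\MM\bigl(2(b^2)^2+G_{\mu\nu}b^\mu b^\nu-w^2\bigr),\\
\mathcal Q&=-\beta\dot\beta+\tfrac32\ell\beta^2+(\tfrac{11}{36}\bt-\tfrac89\bb)\cdot\dot\bb+\ell(\tfrac53\bb^2+\tfrac18\bt^2)-\tfrac16\bb\hL\bb-\tfrac3{80}\bt\hL\bt.
\end{align*}

\begin{theorem}[The complete anomalies]\label{Th}
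Let the metric, the boundary and the fields $A$, $b$, $\theta$ be arbitrary.

\noindent(a) For any signs $\varepsilon_\alpha$,
\begin{align}
\mathcal A={}&-2\int_\MM\phi\,(\mathcal P+\mathcal P_b)-\frac1{48\pi^2}\int_\Sigma\phi\,\bigl(\mathcal X+(4\bb+2\bt)\cdot\curl\bb\bigr)\nonumber\\
&+\delta_\phi\Bigl[W_\MM+\frac1{2\pi^2}\int_\Sigma(\mathsf W\nu+\mathcal Q)\Bigr].\label{mainA}
\end{align}
(b) If all $\varepsilon_\alpha$ are equal to $\varepsilon$, then $\Ds$ has no zero modes and
\begin{equation}
\eta(0,\Ds)=-\varepsilon\Bigl[\int_\MM\mathcal P+\frac1{96\pi^2}\int_\Sigma\mathcal X+\frac1{2\pi^2}\int_\Sigma\mathsf E\nu\Bigr].\label{maineta}
\end{equation}
(c) Let the signs be arbitrary and suppose that $\Ds$ has no zero modes. Consider a variation of $g$, $A$, $b$, $\theta$ which vanishes near all components of $\Sigma$ other than $\Sigma_\alpha$. Then $\delta\eta(0,\Ds)$ is the variation of the right hand side of (\ref{maineta}) with $\varepsilon=\varepsilon_\alpha$.
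\end{theorem}

Equation (\ref{maineta}) is exact, with no integer ambiguity. By a partition of unity, (c) determines all variations of $\eta(0,\Ds)$. The factors multiplying $\phi$ in the first line of (\ref{mainA}) are chirally invariant. Hence, without zero modes, the change of $\frac12\zeta'(0,\Ds^2)$ under a \emph{finite} chiral transformation is also given by (\ref{mainA}), with $\delta_\phi$ replaced by the finite difference. Since $A$ enters only through $\mathcal P$, Stokes' theorem gives the following extension of \cite[Theorem 1.2]{IKV}.

\begin{corollary}
For every metric and every boundary, the local terms of the anomalies which contain $A$ are independent of $\theta$ and $b$. They are
\[
\frac1{16\pi^2}\int_\MM\phi\,\epsilon^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}\quad\text{in }\mathcal A,\qquad
-\frac{\ii}{16\pi}\sum_\alpha\varepsilon_\alpha\int_{\Sigma_\alpha}\epsilon^{abc}A_aA_{c:b}\quad\text{in }W_{\rm odd}.
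\]
\end{corollary}

The method is to let the chiral phase be complex and to follow the anomalies under its constant shifts. Infinite real shifts lead to the Dirichlet problem on one chirality, where the answer is known. The shift by $\ii\pi$ reverses the spectrum and thereby measures $\eta(0,\Ds)$. The comparison with the Dirichlet problem through an operator on $\Sigma$ follows the ideas of \cite{Forman,BFK}, and the use of a Riccati equation for this operator goes back to \cite{LU}.

Section \ref{sec:main} reduces both anomalies to one local functional $\rho$. Its general form is found in Section \ref{sec:gen}, and its coefficients are computed in Section \ref{sec:per}. Section \ref{sec:cal} completes the proof and compares the result with the known cases.

\section{Spectral functions and a boundary operator}\label{sec:main}
Let $P_\pm=\frac12(1\pm\gamma_5)$ and $\psi_\pm=P_\pm\psi$. Near $\Sigma$ we identify the two chiralities by $\gamma^\nn$, take the gauge $A_\nn=0$, and treat spinors as half-densities. The equation $\Ds\psi=\ii\mu\psi$ becomes
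\begin{equation}
\dot\psi_++H\psi_+=\mu\psi_-,\qquad \dot\psi_--H^\dag\psi_-=\mu\psi_+,\qquad H=\mathcal D+\beta-\ii\sigma\cdot\bb. \label{sys}
\end{equation}
Here $\sigma^a$ are the Pauli matrices and $\mathcal D=-\ii\sigma^aD_a$ is the intrinsic Dirac operator of the level set. Let $\Ds_z$ be the realization of $\Ds$ with the boundary condition
\[
\psi_+=e^z\psi_-,\qquad z=\theta+c,
\]
where $c$ is locally constant and $|\Im c|<\pi$. The condition (\ref{Dir}) corresponds to $c=\ii\pi\varepsilon_\alpha/2$.

For the constant coefficient model of (\ref{sys}) with $\mu>0$, the decaying solutions satisfy $\mu\psi_-=-(\sqrt{\xi^2+\mu^2}-\sigma\cdot\xi)\psi_+$. For $\mu=0$ their components $\psi_+$ and $\psi_-$ are orthogonal. Thus $\Ds_z$ is elliptic with parameter along the ray $\ii\mathbb R_+$.

We use the following results of Seeley \cite{Seeley}. For an endomorphism $Q$, the trace $\Tr\partial_\mu^4[-\ii Q(\Ds_z-\ii\mu)^{-1}]$ has an expansion in powers of $\mu$ whose coefficients are local and holomorphic in $c$. Denote the coefficient of $\mu^{-5}$ by $4!\,\mathcal F_z(Q)$. If $\ii[0,\infty)$ is free of eigenvalues and complex powers are defined with the cut along this ray, then $\Tr(Q\Ds_z^{-s})$ is regular at $s=0$ with the value $\mathcal F_z(Q)$.

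For the self-adjoint operator (\ref{Dir}), the Hermitian part of $-\ii(\Ds-\ii\mu)^{-1}$ is $\mu(\Ds^2+\mu^2)^{-1}$. The Laplace transform of the heat expansion then gives
\begin{equation}
a_4(\phi P_\pm,\Ds^2)=\Re\,\mathcal F_{\theta+\ii\pi\varepsilon_\alpha/2}(\phi P_\pm)\quad\text{for real }\phi.\label{a4F}
\end{equation}

\subsection{The boundary operator}
Let $\Delta_\pm$ be the chiral blocks of $\Ds^2$. With Dirichlet conditions they are non-negative operators of Laplace type. We denote their constant heat coefficients by $a_4^D(\phi P_\pm)$, and the Poisson operators of $\Delta_\pm+\mu^2$ by $K_\pm$. For $\mu>0$, a solution of $\Ds\psi=\ii\mu\psi$ on $\MM$ is determined by either of the boundary values $\psi_\pm|_\Sigma$. Define $N$ by $\psi_-=-N\psi_+$ on $\Sigma$. Then
\[
\mu N=-(\partial_r+H)K_+,\qquad \mu N^{-1}=-(\partial_r-H^\dag)K_-.
\]
Green's formula reads
\begin{equation}
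-\langle\psi_+,\psi_-\rangle_\Sigma=\mu\|\psi\|^2_\MM,\label{Green}
\end{equation}
so $N$ is a positive operator.

Let $\Psi^k$ be the classical pseudodifferential operators of order $k$ on $\Sigma$ with parameter $\mu\ge0$, and put $\mathcal O^k=\mu^{-k}\Psi^k$. Dirichlet-to-Neumann operators belong to $\Psi^1$, and $K_\pm^\dag\phi K_\pm\in\Psi^{-1}$, see \cite{BFK,Grubb}. Hence $N^{\pm1}\in\mathcal O^1$, with principal symbols $\omega\mp\sigma\cdot\xi$ at $\mu=1$, where $\omega=\sqrt{1+\xi^2}$. For $Y\in\mathcal O^{-1}$ put
\[
\langle Y\rangle=\int_\Sigma\int\frac{\dd^3\xi}{(2\pi)^3}\tr Y_{-3}(x,\xi,\mu=1),
\]
where $Y_{-3}$ is the part of the symbol of degree $-3$ in $(\xi,\mu)$. This part is $O(|\xi|^{-4})$, so the integral converges. The coefficient of $\mu^{-5}$ in $\Tr\partial_\mu^4(Y/\mu)$ is $4!\langle Y\rangle$. Therefore $\langle Y_1Y_2\rangle=\langle Y_2Y_1\rangle$ whenever the orders add up to at most $-1$.

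Let $z$ be real, $X=e^zN$ and $\GG=(1+X)^{-1}$. For a real constant $c$ we have
\begin{equation}
(1+e^cX)^{-1}=(e^{-c}+X^{-1})(2\cosh c+X+X^{-1})^{-1}.\label{fact}
\end{equation}
The operator $X+X^{-1}$ has the positive elliptic principal symbol $2(\omega\cosh z-\sigma\cdot\xi\sinh z)$. By the usual recursion for a resolvent, the $j$-th term in the symbol of the last factor in (\ref{fact}) is $O((\omega+\cosh c)^{-1}\omega^{-j})$, with the corresponding bounds for derivatives. Thus $(1+e^cX)^{-1}\in\mathcal O^0$, and its symbol terms at $\mu=1$ satisfy estimates which are \emph{uniform in $c$}. Moreover $\GG-\GG^2=(2+X+X^{-1})^{-1}\in\mathcal O^{-1}$, so we may define
\begin{equation}
\rho[z]=\langle\GG-\GG^2\rangle.
\end{equation}

\subsection{Real shifts of the chiral phase}
Let $\hat\delta_\phi$ be the Weyl variation $\hat\delta_\phi g=2\phi g$ at fixed $A_\mu$, $b_\mu$, $z$. Put $\delta^\pm=\frac12\hat\delta_\phi\mp\frac14\delta_\phi$.

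\begin{proposition}\label{Preal}
For real $z=\theta+c$, with $c$ constant,
\[
\partial_c^2\mathcal F_z(\phi P_\pm)=\delta^\pm\rho[z],\qquad \lim_{c\to\mp\infty}\mathcal F_z(\phi P_\pm)=a_4^D(\phi P_\pm).
\]
\end{proposition}
\begin{proof}
The $++$ block of $-\ii(\Ds_z-\ii\mu)^{-1}$ is $\mu$ times the inverse of $\Delta_++\mu^2$ with the boundary condition $(\partial_r+H)\psi_+=\mu e^{-z}\psi_+$. The Dirichlet resolvent $R_D$ satisfies $\partial_rR_D|_\Sigma=K_+^\dag$. Hence this block equals $\mu R_D+K_+(N+e^{-z})^{-1}K_+^\dag$. Taking traces we get
\begin{equation}
\mathcal F_z(\phi P_+)=a_4^D(\phi P_+)+\langle\GG\,\delta X\rangle,\qquad \delta X:=\mu e^zK_+^\dag\phi K_+\in\mathcal O^{-1}.\label{Krein}
\end{equation}
By the uniform estimates following (\ref{fact}), the last term is $O(e^c)$ as $c\to-\infty$. This proves the limit.

Now consider the equation $\Ds\psi=\ii\mu e^{\phi P_+}\psi$ to first order in $\phi$. It replaces $\Delta_+$ by $\Delta_++\mu^2\phi$ and leaves the first equation in (\ref{sys}) intact. So it changes $N$ by $\mu K_+^\dag\phi K_+$, and $X$ by $\delta X$. On the other hand, the half-density $e^{\phi/4}e^{\gamma_5\phi/4}\psi$ solves the unmodified problem for the data transformed by $\delta^+$. Therefore $\delta^+X=\delta X$ up to conjugation by a function. Cyclicity gives
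\[
\delta^+\rho=\langle(2\GG-1)\GG^2\delta X\rangle=\partial_c^2\langle\GG\,\delta X\rangle.
\]
For the other chirality, replace $X$ by $e^{-z}N^{-1}$. This operator is conjugate to $X^{-1}$ and so gives the same $\rho$.
\end{proof}

\subsection{Imaginary shifts of the chiral phase}
\begin{proposition}\label{Pimag}
If all $\varepsilon_\alpha$ are equal to $\varepsilon$, then $\Ds$ is invertible and
\begin{equation}
\eta(0,\Ds)=-\frac\varepsilon\pi\int_{-\pi/2}^{\pi/2}\mathcal F_{\theta+\ii y}(\gamma_5)\,\dd y.\label{etaF}
\end{equation}
\end{proposition}
\begin{proof}
Let $c=\ii y$, $|y|\le\pi/2$, and suppose that $\Ds_z\psi=\ii\mu\psi$ with $\mu\ge0$. Inserting the boundary condition in (\ref{Green}) shows that $\psi|_\Sigma=0$. Then $\psi=0$ by unique continuation (cf.\ \cite{WD}). So the complex powers of all these operators are defined.

As in \cite{GK}, conjugation by $e^{c\gamma_5/2}$ turns $\Ds_{\theta+c}$ into $e^{-c\gamma_5}\Ds_\theta$, whose domain is fixed. Thus $\zeta_c(s)=\Tr\Ds_{\theta+c}^{-s}$ satisfies $\partial_c\zeta_c(s)=s\Tr(\gamma_5\Ds_{\theta+c}^{-s})$. Conjugation by $\gamma_5$ maps $\Ds_{\theta-\ii\pi/2}$ to $-\Ds_{\theta+\ii\pi/2}$. With our cut a negative eigenvalue contributes $e^{\ii\pi s}|\lambda|^{-s}$. Hence
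\[
(1-e^{\ii\pi s})\,\eta(s,\Ds_{\theta+\ii\pi/2})=\zeta_{\ii\pi/2}(s)-\zeta_{-\ii\pi/2}(s)=\ii s\int_{-\pi/2}^{\pi/2}\Tr(\gamma_5\Ds_{\theta+\ii y}^{-s})\,\dd y.
\]
Divide by $s$ and let $s\to0$. The case $\varepsilon=-1$ follows by the same conjugation with $\gamma_5$.
\end{proof}

\section{General form of the boundary functional}\label{sec:gen}
Give weight one to $L$, $b$ and each derivative, and weight two to $F$ and the curvature. By the symbol calculus and Weyl's theorem on invariants \cite{Gilkey}, $\rho[z]$ is the integral of a universal $SO(3)$ invariant polynomial of weight three. Its coefficients are smooth functions of $z$.

The field $F$ can enter at most linearly. The antiunitary charge conjugation anticommutes with $\sigma^a$ and maps $H$ and $N$ to the same operators with $A$ replaced by $-A$. Also $\rho$ is real, since $X$ is conjugate to the self-adjoint operator $e^{z/2}Ne^{z/2}$. Therefore $\rho$ is even in $A$, and \emph{does not depend on $A$ at all}. This is a version of the reality argument of \cite{IKV} which works on any background. From now on we put $A=0$ in $\rho$.

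For constant $z=c$, define the local density $\varrho(x,c)$ by $\langle\chi(\GG-\GG^2)\rangle=\int_\Sigma\chi\varrho$ for all functions $\chi$.

\begin{lemma}\label{Lgen}
There is a tensor $\varrho^{ab}(x,z)$, linear in $\beta(x)$ and $L(x)$, such that
\[
\rho[z]=\int_\Sigma\bigl(\varrho(x,z(x))+\varrho^{ab}(x,z(x))z_{:a}z_{:b}\bigr).
\]
\end{lemma}
\begin{proof}
No invariant contains three derivatives of $z$, since contraction with $\epsilon^{abc}$ gives zero. Integration by parts removes the monomials which are linear in the derivatives of $z$. So $\rho$ has the stated form with some $\tilde\varrho$ in place of $\varrho$. At constant $z$ we have $\rho=\int\varrho$ and, by cyclicity, $\delta\rho=\int\delta z\,\partial_c\varrho$. Thus $\tilde\varrho-\varrho$ is independent of $z$ and integrates to zero.
\end{proof}

The monomials of $\varrho$ are of four types: those with no tangential derivative, those with one, those with two (acting on $\beta$ or $L$), and $\beta\RR$, $\ell\RR$, $\hL_{ab}\RR_{ab}$. The first three types can be computed with $\Sigma$ a flat torus. The last is determined by $\int\varrho$ to first order in $\beta$ and $L$. The tensor $\varrho^{ab}$ can be computed on a flat torus with constant $\beta$ and $L$.

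To state the outcome, let $\kappa(u)=(2\cosh\frac u2)^{-2}$ and define a linear map $\mathsf Z$ by
\begin{equation}
\mathsf Z1=z,\qquad \mathsf Z\partial^j\tau=\partial_z^j\Bigl(z\tanh z+\frac\pi{2\cosh z}\Bigr),\qquad \mathsf Z\partial^j\tau^{-1}=\partial_z^j(z\coth z).\label{Z}
\end{equation}
These functions are holomorphic for $|\Im z|<\pi$. For any Laurent polynomial $p$,
\begin{equation}
\partial_z\mathsf Zp=\mathrm{f.p.}\!\int_{\mathbb R}\kappa(\vartheta-z)\,p(\tanh\vartheta)\,\dd\vartheta,\qquad
(\mathsf Zp)(\theta\pm\tfrac{\ii\pi}2)=\mathsf Wp\pm\tfrac{\ii\pi}2\mathsf Ep.\label{ZWE}
\end{equation}
The finite part is the mean of the integrals along $\mathbb R\pm\ii0$. It is enough to check (\ref{ZWE}) for $p=1,\tau,\tau^{-1}$, and there the substitution $e^\vartheta$ makes the integrands rational.

\begin{proposition}\label{Prho}
$\displaystyle\rho[z]=\frac1{2\pi^2}\int_\Sigma\partial_z^2\mathsf Z\nu$, where $\bt=\nabla z$ and $\partial_z$ acts on the coefficients.
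\end{proposition}

The next section proves this proposition.

\section{Perturbation theory for the boundary operator}\label{sec:per}
Put $\mu=1$ and define $N(r)$ on each level set. Differentiating $\psi_-=-N\psi_+$ and using (\ref{sys}) gives $\dot N=NH+H^\dag N+N^2-1$. Conjugation by the solution of $\dot U=\ii\sigma\cdot\bb\,U$, $U|_\Sigma=1$, replaces both $H$ and $H^\dag$ in this equation by $y=U^{-1}(\mathcal D+\beta)U$. The principal symbol $\sigma\cdot\bp$ of $y$ obeys
\[
\dot\bp=M\bp,\qquad M=L+2\,\bb\times{},\qquad \bp|_{r=0}=\xi.
\]
Put $S=\frac12(N^{-1}-N)$ and $C=\frac12(N^{-1}+N)$. The Riccati equation becomes
\begin{equation}
CV+VC=\dot S,\qquad S=y+V,\qquad C^2=1+S^2.\label{Ric}
\end{equation}
It determines the Weyl symbol of $V$ weight by weight. We write
\[
\bp=se,\quad |e|=1,\quad s=\sinh\vartheta,\quad\omega=\cosh\vartheta,\qquad \bm=Me,\quad a=e\cdot Le.
\]
In this section $\tau=\tanh\vartheta$ and $\partial=\partial_\vartheta$. Then $\dot\vartheta=a\tau$ and $\dot e=\bm-ae$. A bar denotes the average over $e\in S^2$.

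At constant $z=c$ we have $\GG-\GG^2=f(S)$ with $f(\sinh\vartheta)=\kappa(\vartheta-c)$. We shall bring the weight three part of its symbol integral to the form
\begin{equation}
\varrho(x,c)=\frac1{2\pi^2}\,\mathrm{f.p.}\!\int f(s)\,\partial_sn(x,s)\,\dd s.\label{n}
\end{equation}
The integrands are analytic in $s$, and $s\to-s$ exchanges the two eigenvalues of the symbol of $S$. Thus $\int_0^\infty\dd s$ is the finite part integral over $\mathbb R$ of the contribution of one eigenvalue. Each term has the form $g(s)f^{(j)}(s)$ with $g=O(|s|^{j-1})$ and $f^{(j)}=O(|s|^{-j-1})$ at infinity. We may therefore integrate by parts, and the term contributes $(-\partial_s)^jg$ to $\partial_sn$.

By (\ref{ZWE}) and Lemma \ref{Lgen}, a monomial of $n$ enters $\nu$ with $\vartheta$ replaced by $\theta$. For a monomial $g(\vartheta)\nabla\cdot\mathbf u$ we may instead use $-(\partial g)\,\bt\cdot\mathbf u$. Coefficients which are constant in $\vartheta$ do not affect $\rho$.

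\subsection{No tangential derivatives}
Here (\ref{Ric}) is an equation for $2\times2$ matrices. Let $S$ have eigenvalues $\sinh h_\pm$, with eigenspaces $\sigma\cdot\hat n=\pm1$, and put $T=\tanh\frac12(h_+-h_-)$. The diagonal and off-diagonal parts of (\ref{Ric}) read
\[
\sinh h_+=\hat n\cdot\bp+\beta+\tfrac12\dot h_+,\qquad \bp-(\hat n\cdot\bp)\hat n=-\tfrac12T\dot{\hat n}.
\]
To first order, $\hat n=e+\dot e/2\omega$ and $T=\tau+\tau(1-\tau^2)a/2\omega$. With $q=|\dot e|^2$ it follows that, through weight three,
\[
\hat n\cdot\bp=s-\frac{T^2|\dot{\hat n}|^2}{8s}=s-\frac{\tau q}{8\omega}-\frac{\tau q_*}{16\omega^2},\qquad q_*=\dot q+2(1-2\tau^2)aq.
\]
Hence $h_+=\vartheta+d_1/\omega+d_2/\omega^2+d_3/\omega^3+\dots$, where
\begin{gather*}
d_1=\beta+\tfrac12\tau a,\qquad d_2=\tfrac12(\dot d_1-\tau^2ad_1-\tau d_1^2)-\tfrac18\tau q,\\
d_3=\tfrac12\dot d_2-(\tau^2a+\tau d_1)d_2-\tfrac16d_1^3-\tfrac1{16}\tau q_*.
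\end{gather*}
Since $s^2\dd s=\tau^2\omega^3\dd\vartheta$, the Taylor expansion of $\kappa(h_+-c)$ and integration by parts give
\[
n=\overline{-\tau^2d_3+\partial(\tau^2d_1d_2)-\tfrac16\partial^2(\tau^2d_1^3)}.
\]
The divergence of $\dot e$ on $S^2$ is $3(\ell-a)$. So any function $Y(r,\vartheta,e)$ satisfies $\overline{\dot Y}=(\partial_r-3\ell)\overline Y+\overline{a(3+\tau\partial)Y}$, with $\partial_r$ taken at fixed $\vartheta$. The terms containing $a\,d_2$ and $a\,\partial d_2$ then cancel, and
\begin{align*}
n={}&\bigl[\beta(\tau^2\partial+2\tau-\tau^3)-\tfrac12\tau^2(\partial_r-3\ell)\bigr]\overline{d_2}+\tfrac16(1-\partial^2)\bigl(\tau^2\overline{d_1^3}\bigr)\\
&+\tfrac1{16}\tau^3\bigl[(\partial_r-3\ell)\overline q+(5-4\tau^2)\overline{aq}\bigr].
\end{align*}
From $\overline{(e\hL e)^2}=\frac2{15}l_2$ and $\overline{(e\hL e)^3}=\frac8{105}l_3$ we find
\begin{align*}
\overline q&=\tfrac15l_2+\tfrac83\bb^2,\qquad \overline{aq}=\ell\,\overline q+\tfrac2{35}l_3-\tfrac8{15}\bb\hL\bb,\\
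\overline{d_1^3}&=(\beta+\tfrac12\tau\ell)^3+\tfrac1{10}\tau^2(\beta+\tfrac12\tau\ell)l_2+\tfrac1{105}\tau^3l_3,\\
\overline{d_2}&=\tfrac12\dot\beta+\tfrac14\tau\dot\ell-\tfrac12\tau\beta^2-\tau^2\ell\beta+(\tfrac14\tau-\tfrac58\tau^3)\ell^2+(\tfrac{13}{120}\tau-\tfrac1{12}\tau^3)l_2-\tfrac13\tau\bb^2.
\end{align*}
Substitution gives $n=\nu_0$.

\subsection{One tangential derivative}
For vector symbols put $[\mathbf u,\mathbf v]=\frac12(\partial_{x^i}\mathbf u\times\partial_{\xi_i}\mathbf v+\partial_{x^i}\mathbf v\times\partial_{\xi_i}\mathbf u)$. The first Moyal correction to the anticommutator of $u_0+\sigma\cdot\mathbf u$ and $v_0+\sigma\cdot\mathbf v$ is $-2\sigma\cdot[\mathbf u,\mathbf v]$. Let $\bS$, $\bV$, $\mathbf C$ be the vector parts of the symbols of $S$, $V$, $C$, with a subscript for the weight. Without tangential derivatives, (\ref{Ric}) gives
\[
\bV_1=\tfrac12\tau\bm,\qquad \bV_2=\frac\tau{4\omega}\bigl((\dot M+M^2)e-2\tau^2a\bm\bigr),\qquad \mathbf C_1=\beta\tau e.
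\]
At $r=0$ we have $[\bp,\mathbf v]=-\frac12\curl\mathbf v$, where the curl is taken at fixed $\xi$. We shall use the averages
\begin{gather*}
\overline{e\cdot\curl\bm}=-\tfrac43\nabla\cdot\bb,\qquad I_2:=\overline{a\,e\cdot\curl\bm},\\
I_1:=\overline{\bm\cdot\curl\bm}=\tfrac13\mathcal Z-4\ell\,\nabla\cdot\bb+\nabla\cdot(\tfrac43\ell\bb-\tfrac23\hL\bb).
\end{gather*}
There are three contributions to $n$.

\emph{(i) The spin connection.} Write $[\bp,\bp]=\Theta\bp$. The Weyl symbol of $y$ is $\sigma\cdot\bp+\beta+\Upsilon$, where $\Upsilon=\frac14\tr\Theta$ is the totally antisymmetric part of the spin connection. Differentiating the definition of $\Theta$ with the help of $\dot\bp=M\bp$, we get at $r=0$
\[
\Theta=0,\qquad\dot\Theta e=-\curl\bm,\qquad \dot\Upsilon=\nabla\cdot\bb,\qquad \ddot\Upsilon=\tfrac12\mathcal Z+\nabla\cdot\dot\bb.
\]
The shift $\beta\to\beta+\Upsilon$ in $\nu_0$ contributes
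\[
-\tfrac14\tau^2\ddot\Upsilon+\bigl(\tau\beta+(\tfrac34\tau^2+\tfrac12\tau^4)\ell\bigr)\dot\Upsilon.
\]

\emph{(ii) The Moyal corrections in (\ref{Ric}).} The relation $C^2=1+S^2$ adds $-\sigma\cdot[\bS,\bS]/2\omega$ to $C$. Thus the first equation in (\ref{Ric}) acquires the source $J=\omega^{-1}[\bS,\bS]\cdot\bV_1+2\sigma\cdot[\mathbf C_1,\bV_1]$ on its right hand side. All other terms have weight above three, or have weight three and contain the factor $\Theta$. The source shifts $S$ by $J/2\omega+\dot J/4\omega^2$. At $r=0$ this changes $\sinh h_+$ by
\[
-\frac1{4\omega^2}(\tau^2\bm+\tau\beta e)\cdot\curl\bm.
\]
The contribution to $n$ is $\frac14\tau^4I_1-\frac13\tau^3\beta\,\nabla\cdot\bb$.

\emph{(iii) The Moyal correction in $f(S)$.} This is a Berry curvature term, cf.\ \cite{LF}. Let $\lambda_\pm=\sinh h_\pm$ and $\mathcal V=\bS\cdot[\bS,\bS]$. The correction to the trace of the symbol of $(S-\zeta)^{-1}$ is $2\mathcal V(\lambda_+-\zeta)^{-2}(\lambda_--\zeta)^{-2}$. By partial fractions, the eigenvalue $\lambda_+$ contributes to $\tr f(S)$ the amount
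\[
\mathcal V\Bigl(\frac{f(\lambda_+)}{2|\bS|^3}-\frac{f'(\lambda_+)}{2|\bS|^2}\Bigr),\qquad |\bS|=s+\tfrac12\tau a+\dots,\quad\lambda_+=s+d_1+\dots
\]
At $r=0$ the parts of $\mathcal V$ of weights two and three are
\[
\mathcal V_2=-\tfrac12s\tau\,e\cdot\curl\bm,\qquad \mathcal V_3=\xi\cdot[\bV_1,\bV_1]-\bV_1\cdot\curl\bV_1-\xi\cdot\curl\bV_2.
\]
The angular average is
\[
4\overline{\mathcal V_3}=\tau^2\bigl(I_1-5I_2+\tfrac43\nabla\cdot\dot\bb\bigr)+\tau^4\bigl(2I_2-I_1+\nabla\cdot(\tfrac4{15}\hL\bb-\tfrac43\ell\bb)\bigr).
\]
Expanding to weight three, we obtain the contribution
\[
(\tfrac13\tau^3-\tau)\beta\,\nabla\cdot\bb+\tfrac12\overline{\mathcal V_3}+\tfrac14(3\tau^2-\tau^4)I_2+\int\frac{\dd\vartheta}{2\tau}\bigl(\overline{\mathcal V_3}+\tfrac34\tau^2I_2\bigr).
\]

In the sum of (i)--(iii), the terms $I_2$, $\beta\,\nabla\cdot\bb$ and $\ell\,\nabla\cdot\bb$ cancel. What remains is
\begin{align*}
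n={}&-(\tfrac1{16}\tau^2-\tfrac1{24}\tau^4)\mathcal Z+(\tfrac16\ln\omega-\tfrac1{12}\tau^2)\nabla\cdot\dot\bb-(\tfrac16\ln\omega-\tfrac13\tau^2)\nabla\cdot(\ell\bb)\\
&+(\tfrac1{30}\ln\omega-\tfrac{17}{120}\tau^2-\tfrac1{20}\tau^4)\nabla\cdot(\hL\bb).
\end{align*}
Integrating the divergences by parts gives $\nu_1$.

\subsection{Two tangential derivatives}
These terms are linear in $\beta$ and $L$, so we take both proportional to $e^{\ii k\cdot x}$. By (\ref{Ric}), the perturbation of $S$ has the symbol $\beta+\sigma\cdot L\xi/(\omega_++\omega_-)$, where $\omega_\pm=\omega(\xi\pm k/2)$. Up to a term with zero angular average, it changes the trace of the symbol of $(S-\zeta)^{-1}$ by
\[
-\frac{2\beta(\zeta^2+s^2-k^2/4)+4\zeta s^2a/(\omega_++\omega_-)}{(s^2-\zeta^2+k^2/4)^2-(\xi\cdot k)^2}.
\]
With $\Delta=s^2-\zeta^2$ and $k_e=k\cdot e$, the part quadratic in $k$ is
\[
\frac{\beta k^2}{2\Delta^2}+\frac{\zeta s^2a(k^2-\tau^2k_e^2)}{4\omega^3\Delta^2}+\Bigl(\beta(\zeta^2+s^2)+\frac{\zeta s^2a}\omega\Bigr)\Bigl(\frac{k^2}{\Delta^3}-\frac{2s^2k_e^2}{\Delta^4}\Bigr).
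\]
A term $g\Delta^{-j-1}$ contributes $\frac1{j!}(\frac1{2s}\partial_s)^j(\frac12s\overline g)$, evaluated at $\zeta=s$, to $\partial_sn$. Therefore
\[
n=\tfrac16\beta k^2\ln|s|+\tfrac3{16}\tau\ell k^2-(\tfrac5{16}\tau-\tfrac5{24}\tau^3+\tfrac18\tau^5)(\tfrac13\ell k^2+\tfrac2{15}k\hL k).
\]
Replacing $k_ak_b$ by $-\nabla_a\nabla_b$ and integrating the first term by parts gives $\nu_2$.

\subsection{Intrinsic curvature}
To first order in $\beta$ and $L$, equation (\ref{Ric}) and cyclicity give
\[
\langle f(S)\rangle=\langle f'(\mathcal D)\beta\rangle+\bigl\langle\tfrac12f'(\mathcal D)(1+\mathcal D^2)^{-1/2}\dot{\mathcal D}\bigr\rangle.
\]
By homogeneity, the curvature terms in $\langle g(\mathcal D)\beta\rangle$ and $\langle g(\mathcal D)\dot{\mathcal D}\rangle$ are multiples of $\int g\,\dd s$ and $\int sg\,\dd s$. The other homogeneous distributions, $\operatorname{sgn}s$ and $|s|$, are excluded because these invariants do not change when the orientation is reversed.

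Since $\int f'=0$, the coefficient of $\beta\RR$ in $n$ is a constant. We choose it to be $\frac1{24}$. For the second term take $g=se^{-ts^2}$ and differentiate $\Tr e^{-t\mathcal D^2}\simeq2(4\pi t)^{-3/2}\int(1-t\RR/12+\dots)$ in $r$. This shows that the multiple is
\[
\frac1{48\pi^2}\,\partial_r\!\int\RR=\frac1{48\pi^2}\int(2\hL_{ab}\RR_{ab}-\ell\RR).
\]
Now put $g=f'/2\omega$. Then $\int sg\,\dd s=-\frac12\int f\,\dd\tau$, and we obtain $\nu_\RR$.

\subsection{The gradient of the chiral phase}
Let $\beta$ and $L$ be constant, so that $N$ is a Fourier multiplier. Expand $\GG=(e^{-z}+N)^{-1}e^{-z}$ about $z=c$ to second order in a Fourier mode $\delta z_k$. The part of the trace of $\GG-\GG^2=-\partial_c\GG$ which depends on $k$ has the integrand $-|\delta z_k|^2\partial_c\tr[\partial_c\GG(\xi)\,\GG(\xi+k)]$. Its part quadratic in $k$ gives, after one integration by parts,
\[
\varrho^{ab}t_at_b=\frac14\int\frac{\dd^3\xi}{(2\pi)^3}\,\partial_c^2\tr(\bt\cdot\partial_\xi\GG)^2,
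\]
taken to first order in $\beta$ and $L$. Put $g_\pm=(1+e^{h_\pm-c})^{-1}$ and $\kappa_\pm=\partial_cg_\pm=\kappa(h_\pm-c)$. Then
\begin{gather*}
\tr(\bt\cdot\partial_\xi\GG)^2=\sum_\pm\kappa_\pm^2(\bt\cdot\partial_\xi h_\pm)^2+\tfrac12(g_+-g_-)^2|\bt\cdot\partial_\xi\hat n|^2,\\
\kappa_\pm^2=\tfrac16(\partial_c-\partial_c^3)g_\pm,\qquad (g_+-g_-)^2=-\kappa_+-\kappa_--(g_+-g_-)/T.
\end{gather*}
Comparison with (\ref{ZWE}) shows that the contribution to $\nu$ is
\begin{equation}
\tfrac1{24}(\partial-\partial^3)\mathcal I-\tfrac18(\partial\mathcal J+\mathcal K).\label{IJK}
\end{equation}
Here $\mathcal I$, $\mathcal J$, $\mathcal K$ are the densities with respect to $\dd h_+$ of the measure $s^2\dd s$ weighted by $(\bt\cdot\partial_\xi h_+)^2$, $|\bt\cdot\partial_\xi\hat n|^2$ and $|\bt\cdot\partial_\xi\hat n|^2/T$ respectively, averaged over $e$. We use $\sinh h_+=s+d_1$, $\hat n=e+(Le-ae)/2\omega$ and $T=\tanh(h_+-\beta/\omega)$. The first order parts are
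\begin{align*}
\mathcal I&=-\tfrac23\tau\beta\bt^2-\tfrac16(\tau^2+\tau^4)\ell\bt^2+(\tfrac13\tau^2-\tfrac1{15}\tau^4)\bt\hL\bt,\\
\mathcal J&=-\tfrac13(1-\tau^2)\ell\bt^2+(\tfrac23-\tfrac4{15}\tau^2)\bt\hL\bt,\qquad
\mathcal K=\tau^{-1}\mathcal J+\tfrac23(\tau^{-2}-1)\beta\bt^2.
\end{align*}
With these values (\ref{IJK}) equals $\nu_\theta$. This proves Proposition \ref{Prho}.

\section{Calculation of the anomalies}\label{sec:cal}
Let $\nu_e$ and $\nu_o$ be the even and odd parts of $\nu$ as a function of $\tau$, evaluated at $\tau=1$. Let $\nu_*$ be obtained from $\nu$ by replacing $\tau^{\pm2}$ with $-1$, $\tau^4$ with $-\frac43$, and $1$ and all odd powers with $0$. By (\ref{Z}), the coefficients of $\mathsf Z\nu-z\nu_e\pm(z\nu_o+\nu_*)$ and all their derivatives tend to zero as $z\to\mp\infty$. Propositions \ref{Preal} and \ref{Prho} therefore give
\begin{equation}
\mathcal F_z(\phi P_\pm)=a_4^D(\phi P_\pm)+\frac1{2\pi^2}\,\delta^\pm\!\int_\Sigma\bigl(\mathsf Z\nu-z\nu_e\pm(z\nu_o+\nu_*)\bigr).\label{master}
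\end{equation}
Indeed, the difference of the two sides is affine in $c$ and vanishes at one end of the real line. Both sides are local and holomorphic in $c$. So (\ref{master}) holds for $|\Im c|<\pi$, with an independent $c$ on each component of $\Sigma$.

\subsection{The Dirichlet coefficient}
We have $\Ds^2=-(\mathcal N^\mu\mathcal N_\mu+E)$ with the connection and potential
\[
\mathcal N_\mu=D_\mu+\tfrac12\gamma_5[\gamma_\mu,\gamma_\nu]b^\nu,\qquad E=-\tfrac14R+\tfrac\ii2\gamma^\mu\gamma^\nu F_{\mu\nu}+\gamma_5w+2b^2.
\]
Let $\Omega$ be the curvature of $\mathcal N$. We apply the Dirichlet formula of Branson and Gilkey \cite{BG}, reproduced in \cite[Appendix A]{MV}, to each chirality. The terms which do not cancel in the difference are
\[
16\pi^2a_4^D(\gamma_5\phi)=\int_\MM\phi\tr\gamma_5\bigl(\tfrac16E_{;\mu}{}^\mu+\tfrac16RE+\tfrac12E^2+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}\bigr)+\int_\Sigma\tr\gamma_5\bigl(\phi(\ell E-\tfrac13E_{;\nn})-\tfrac12\dot\phi E\bigr).
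\]
The volume term is the known one \cite[Section 5.2]{MV}. With $j_\mu=w_{;\mu}+G_{\mu\nu}b^\nu+4b^2b_\mu$ we get
\begin{equation}
a_4^D(\gamma_5\phi)=\int_\MM\phi\Bigl(\mathcal P+\mathcal P_b+\frac{j^\mu{}_{;\mu}}{24\pi^2}\Bigr)+\frac1{24\pi^2}\int_\Sigma\bigl(2\phi(3\ell w-\dot w)-3\dot\phi w\bigr).\label{aD0}
\end{equation}
We integrate $j$ by parts, which produces $\delta_\phi W_\MM$. We then use the identities
\begin{gather*}
w=\dot\beta-3\ell\beta+\nabla\cdot\bb,\qquad \partial_r(\nabla\cdot\bb)=\nabla\cdot(\dot\bb+L\bb)-3\bb\cdot\nabla\ell,\\
2G_{\nn\nn}=6\ell^2-l_2-\RR,\qquad G_{\nn a}=3\ell_{:a}-L_{ab:b}.
\end{gather*}
The last two are the Gauss and Codazzi equations. The result is
\begin{align}
a_4^D(\gamma_5\phi)={}&\int_\MM\phi(\mathcal P+\mathcal P_b)-\tfrac12\delta_\phi W_\MM\nonumber\\
&+\frac1{2\pi^2}\int_\Sigma\Bigl(\phi\,\nu_e+\tfrac1{48}\phi(\mathcal X+4\mathcal Y)-\tfrac16\dot\phi w+(\tfrac14\dot\bb+\tfrac16\hL\bb-\tfrac13\ell\bb)\cdot\nabla\phi\Bigr).\label{aD}
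\end{align}

\subsection{Parity anomaly}
For $\phi=1$ the boundary integral in (\ref{master}) is Weyl invariant, so $\delta^\pm=\pm\frac12\partial_z$. Also $\int_\MM\mathcal P_b=-\frac1{24\pi^2}\int_\Sigma\mathcal Y$. Equations (\ref{master}) and (\ref{aD}) yield
\[
\mathcal F_z(\gamma_5)=\int_\MM\mathcal P+\frac1{96\pi^2}\int_\Sigma\mathcal X+\frac1{2\pi^2}\int_\Sigma\partial_z\mathsf Z\nu.
\]
Insert this in (\ref{etaF}) and use (\ref{ZWE}). This proves Theorem \ref{Th}(b).

For (c), conjugate the family of operators by bundle automorphisms so that its domain is fixed. The resulting $\delta\Ds$ is a differential operator which vanishes near the other components of $\Sigma$. The variation $\delta\eta(0,\Ds)$ is $-2/\sqrt\pi$ times the coefficient of $t^{-1/2}$ in $\Tr(\delta\Ds\,e^{-t\Ds^2})$, and this coefficient is local \cite{Gilkey}. It is unchanged if all the other signs are replaced by $\varepsilon_\alpha$. So (c) follows from (b).

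\subsection{Chiral anomaly}
Combine (\ref{a4F}), (\ref{ZWE}) and (\ref{master}), and use $\delta_\phi\theta=-2\phi$. For either sign $\varepsilon_\alpha$ we obtain
\begin{equation}
\mathcal A=-2a_4^D(\gamma_5\phi)+\frac1{2\pi^2}\int_\Sigma\Bigl(\delta_\phi\mathsf W\nu+2\phi\,\nu_e-\theta\,(\delta_\phi\nu_e+2\hat\delta_\phi\nu_o)-2\hat\delta_\phi\nu_*\Bigr).\label{Apre}
\end{equation}
Here $\hat\delta_\phi$ also acts on the measure. This is already a closed expression, and it remains to simplify it.

The chiral variations are $\delta_\phi\beta=\dot\phi$, $\delta_\phi\bb=\nabla\phi$ and $\delta_\phi\dot\bb=\nabla\dot\phi+L\nabla\phi$. Under the Weyl variation, the distance $r$ changes by $\Phi=\int_0^r\phi\,\dd r$, and the normal changes by $-\phi\nn+\nabla\Phi$. Recall also that $3\ell=-r_{;\mu}{}^\mu$. Terms with undifferentiated $\phi$ cancel against the measure. Omitting them, we have on $\Sigma$
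\begin{align*}
\hat\delta_\phi\ell&=-\dot\phi,\qquad \hat\delta_\phi\dot\ell=-\ddot\phi-\ell\dot\phi-\tfrac13\phi_{:aa},\qquad \hat\delta_\phi\RR_{ab}=-\phi_{:ab}-\delta_{ab}\phi_{:cc},\\
\hat\delta_\phi\ddot\ell&=-\dddot\phi-\ell\ddot\phi-3\dot\ell\dot\phi-\tfrac13\dot\phi_{:aa}-\tfrac43\nabla\cdot(L\nabla\phi)+3\nabla\ell\cdot\nabla\phi,\\
\hat\delta_\phi\dot\beta&=-\beta\dot\phi+\bb\cdot\nabla\phi,\qquad \hat\delta_\phi\dot\bb=-\dot\phi\,\bb-\beta\nabla\phi,\\
\hat\delta_\phi\ddot\beta&=-\beta\ddot\phi-3\dot\beta\dot\phi+\bb\cdot\nabla\dot\phi+(2\dot\bb+2L\bb+\nabla\beta)\cdot\nabla\phi,\\
\hat\delta_\phi\ell_{:aa}&=-\dot\phi_{:aa}-\nabla\cdot(\ell\nabla\phi),\qquad \hat\delta_\phi\hL_{ab:ab}=2\nabla\cdot(\hL\nabla\phi),\\
\hat\delta_\phi(L_{ab}b_{a:b})&=-\dot\phi\,\nabla\cdot\bb+(\ell\bb-2\hL\bb)\cdot\nabla\phi.
\end{align*}
The quantities $\beta$, $\bb$, $\bt$, $\hL$, $\mathcal X$, $\mathcal Y$ and $\dot\bb-\ell\bb-\nabla\beta$ transform homogeneously. The monomial $\dot l_2$ occurs in none of $\nu_e$, $\nu_o$, $\nu_*$. Substitution gives
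\begin{align*}
\delta_\phi\nu_e+2\hat\delta_\phi\nu_o&=\nabla\cdot\bigl(\tfrac{11}{36}\nabla\dot\phi+(\tfrac{41}{90}\hL-\tfrac7{36}\ell)\nabla\phi-\tfrac1{12}\phi\curl\bb\bigr),\\
\int_\Sigma\hat\delta_\phi\nu_*&=\int_\Sigma\Bigl(\tfrac12\beta\ddot\phi+(\tfrac23\dot\beta-2\ell\beta)\dot\phi+\tfrac5{18}\bb\cdot\nabla\dot\phi+(\tfrac12\dot\bb+\tfrac49\hL\bb-\tfrac89\ell\bb)\cdot\nabla\phi\Bigr).
\end{align*}
Insert these and (\ref{aD}) in (\ref{Apre}), and integrate by parts on $\Sigma$. The terms $\phi\,\nu_e$ cancel. We get all terms of (\ref{mainA}), except that $\delta_\phi\mathcal Q$ is replaced by
\[
-\dot\beta\dot\phi-\beta\ddot\phi+3\ell\beta\dot\phi+(\tfrac{11}{36}\bt-\tfrac89\bb)\cdot\nabla\dot\phi+\bigl(-\tfrac32\dot\bb+\tfrac{11}9(2\ell-\hL)\bb+(\tfrac{41}{90}\hL-\tfrac7{36}\ell)\bt\bigr)\cdot\nabla\phi.
\]
This expression is exactly $\delta_\phi\mathcal Q$. The proof of Theorem \ref{Th} is complete.

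\subsection{Comparison with known cases}
None of the following boundary results was used above, so each is an independent test.

We have $\mathsf W\tau^2=\coth\theta\,(\theta\coth\theta-1)$ and $\mathsf E\tau^2=\cosh\theta/(1+\cosh\theta)$. The single term $-\frac14\tau^2\ddot\beta$ of $\nu$ therefore reproduces the two functions $f_6$ and $G_4$ computed in \cite{IKV}.

On the unit ball with constant $\theta$ and $A=b=0$ we have $\ell=\dot\ell=1$, $\ddot\ell=2$ and $\RR=6$. Thus $\nu=\frac18\tau-\frac16\tau^3+\frac34\tau^5-\frac58\tau^7$, and
\[
\eta(0,\Ds)=-\frac\varepsilon{1536}\,(195x-19x^3-33x^5-15x^7),\qquad x=\tanh\tfrac\theta2.
\]
For $\varepsilon=-1$ this equals Eq.\ (37) of \cite{KKSW}, which was obtained from the zeros of Bessel functions.

Finally, put $\theta=0$ and $L|_\Sigma=0$ in (\ref{mainA}), and write the volume term without derivatives of $\phi$, as in (\ref{aD0}). The boundary term becomes
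\[
\frac1{2\pi^2}\int_\Sigma\bigl(\tfrac16\dot\phi\,w-\tfrac1{15}\phi\,\mathcal Y-\tfrac4{15}\phi\,\beta\bb^2\bigr).
\]
This is the abelian case of the result of \cite{MV}.

\section{Conclusions}\label{sec:con}
We have found the chiral and parity anomalies of the operator (\ref{Dir}) for arbitrary geometry, axial field and chiral phase. Their whole dependence on $\theta$, apart from a few polynomial terms in the chiral anomaly, comes from the real and imaginary parts of one holomorphic density $\mathsf Z\nu$. The electromagnetic field does not enter this density, which explains the stability observed in \cite{IKV}.

The same calculation determines the local conformal anomaly, whose evaluation was suggested in \cite{IKV}. Adding the two equations (\ref{master}) instead of subtracting them gives
\[
a_4(\phi,\Ds^2)=a_4^D(\phi)+\frac1{2\pi^2}\Bigl[\hat\delta_\phi\!\int_\Sigma(\mathsf W\nu-\theta\nu_e)-\tfrac12\delta_\phi\!\int_\Sigma(\theta\nu_o+\nu_*)\Bigr].
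\]

When the signs $\varepsilon_\alpha$ differ, zero modes can occur and $\eta(0,\Ds)$ can jump. In that case we have determined its local variations but not its locally constant part. We have worked throughout in Euclidean signature and have not addressed the continuation to real time.

\end{document}
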